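\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\RV}{\operatorname{RV}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\epsilon}

\title{Counting reticulation-visible networks\\ with any number of reticulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an asymptotic equivalent for the number $\RV_{n,r}$ of
reticulation-visible networks with $n$ leaves and $r$ reticulations,
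valid whenever $r\to\infty$ and $3n-r\to\infty$. With the known results
at the two ends, this determines the count to first order for every
$0\le r\le3n-3$. The formula consists of one-dimensional integrals of
algebraic functions, a sum over the Airy zeros, and an amplitude.
The amplitude is explicit on both sides of a transition at
$n-r\asymp n^{3/5}$, and is a continuous scaling function inside it.
As consequences, reticulation-visible networks outnumber tree-child
networks by the factor $e^{t^2}$ at $r=t\sqrt n$, and the total count
has an equivalent with an explicit constant. The proof represents the
networks exactly by the busy period of a queue whose arrival rate grows
linearly in time.
\end{abstract}

\tableofcontents

\section{Introduction}
A reticulation-visible network with $n$ leaves has between $0$ and
$3n-3$ reticulations. Let $\RV_{n,r}$ count those with $r$
reticulations, and let $\TC_{n,r}$ count the tree-child networks among
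them. The published equivalents for $\RV_{n,r}$ concern the two ends of
the range of $r$. This paper treats the whole range.

At the sparse end,
\begin{equation}\label{sparse}
 \RV_{n,r}\sim\mathcal S_{n,r}:=\frac{2^{r-1}\sqrt2}{r!}
 \Bigl(\frac2e\Bigr)^nn^{n+2r-1}\qquad(r=o(\sqrt n)).
\end{equation}
Chang and Fuchs \cite{CF24} state this for fixed $r$. Yu and Zhang
\cite{YZ26} proved it in the displayed range for tree-child networks and
for all binary networks, hence for every class in between. Batle
\cite{Batle26} showed that the relative excess of $\RV_{n,r}$ over
$\TC_{n,r}$ starts with $r(r-1)/n$.

The closest earlier work is that of Pons Viver \cite{PV26}. It gives an
equivalent for $3n-3-r=o(n^{1/3})$. It also determines
$\log\sum_r\RV_{n,r}v^r$, for $v$ in positive compact sets, with error
$O(n^{2/3}\log^{2/3}n)$ \cite[Theorems~9.7 and~11.1]{PV26}. This yields
exponential rates for linear windows inside $n\le r\le3n$. A coefficient
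equivalent at linear defect is left open there, and the range
$r\le(1-\varepsilon)n$ is shown only to be superexponentially rare.
For tree-child networks, the Airy stretched exponential was found by
Fuchs, Yu and Zhang \cite{FYZ21} with the method of \cite{EFW21}. Its
amplitude was computed in \cite{PV26} and, with a full expansion, by
Maci\'a and Stufler \cite{MS26}.

\subsection{The principal results}
For $0<x<1/2$ and $v>0$, write $w=1-2u$ and
\begin{equation}\label{kernel}
 T(u)=1-\sqrt w,\quad A=T(x+u)-T(u),\quad B=\frac u{w^{3/2}},\quad
 E=\frac1{1-vB},\quad f=AE.
\end{equation}
Primes on these functions are derivatives in $u$. The factor $A$ has a
branch point at $\rho_x=1/2-x$, and $E$ has a pole at the root
$\rho_v\in(0,1/2)$ of $vB=1$. Put $w_v=1-2\rho_v$ and
$\rho=\min(\rho_x,\rho_v)$. Let $\xi\in(0,\rho)$ be the root of $uf'=f$,
and define
\begin{equation}\label{action}
 I(x,v)=\frac12\left\{\frac\xi{f'(\xi)}+\int_\xi^\rho\frac{du}{f'}\right\},
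 \qquad I_*(v)=\lim_{x\to0}xI(x,v),\qquad \eta=\frac{2x}{w_v}.
\end{equation}
The same formula with $E=1$ defines $I(x,0)$. For a third parameter
$s>0$ set $F=sf$, $k=I/s$, and
\begin{gather}
 B_2=\tfrac14w^{-1/2}+\tfrac18w^{-3/2}-\tfrac{15}8w^{-7/2},\qquad
 F_1=E\bigl(vB_2F^2-\tfrac12sA'F\bigr),\label{B2}\\
 \Theta=2^{-1/3}\int_\xi^\rho\frac{F''^{2/3}}{F'}\,du,\qquad
 \Omega=\int_\xi^\rho\frac{F_1F''}{F'^3}\,du,\qquad
 \mathcal M=\frac{e^\Omega\sum_{j\ge1}e^{a_j\Theta}}
                 {(2F''(\xi))^{1/6}\sqrt{k\xi}},\notag\\
 \gamma=\frac{sx\,w_v^2}{v(1+\rho_v)},\qquad
 \sigma_1^2=-k(x\partial_x)^2\log I(x,0),\qquad
 \sigma_2^2=-k(v\partial_v)^2\log I_*(v).\notag
\end{gather}
Here $a_1>a_2>\cdots$ are the zeros of $\Ai$. For $0\le r\le3n-3$ the
saddle equations
\begin{equation}\label{saddle}
 s=v,\qquad n=-k\,x\partial_x\log I,\qquad r+1=k-k\,v\partial_v\log I
\end{equation}
have a solution, and any solution may be used below.

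\begin{theorem}[The whole range]\label{main}
There is a continuous function $\mathcal H:[0,\infty)\to(0,\infty)$ with
\begin{equation}\label{Hends}
 \mathcal H(0)=2^{7/6}\sqrt\pi\Ai'(a_1),\qquad
 \mathcal H(\eta)\sim2(6/\eta)^{5/6}\quad(\eta\to\infty),
\end{equation}
such that, whenever $r\to\infty$ and $3n-r\to\infty$,
\begin{equation}\label{mainformula}
 \boxed{\ \RV_{n,r}\sim\frac{n!\,e^{-k}}{x^nv^{r+1}}\,
 \frac{\gamma^{5/6}\,\mathcal H(\eta)\,\mathcal M}
      {\sqrt{2\pi(\sigma_1^2+\sigma_2^2)}}.\ }
\end{equation}
If $(n-r)/n^{3/5}\to t\in[-\infty,\infty]$, then
$\eta\to\frac{24}5\,2^{1/3}\max(t,0)^{5/3}$.
\end{theorem}

Thus \eqref{Hends} makes the equivalent explicit except in the window
$n-r\asymp n^{3/5}$, where the pole and the branch point meet. Bounded
$r$ and bounded $3n-r$ are covered by the results quoted above.
Let $\mathcal A$ be the area of a standard Brownian excursion.

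\begin{corollary}\label{regimes}
\textup{(a)} If $t=r/\sqrt n$ stays bounded, then
\[
 \RV_{n,r}\sim\mathcal S_{n,r}\,e^{2t^2/3}\,\mathbb Ee^{-\sqrt2t\mathcal A}
 \sim e^{t^2}\TC_{n,r}.
\]
\textup{(b)} If $\alpha=r/n$ stays in a compact subset of
$(0,1)\cup(1,3)$, then
\[
 \RV_{n,r}\sim\mathcal C(\alpha)\,e^{nS(\alpha)+a_1\beta(\alpha)n^{1/3}}
 \begin{cases}n^{n+r-1},&\alpha<1,\\ n^{2n-7/6},&\alpha>1,\end{cases}
\]
with positive continuous functions $\mathcal C,\beta$ and
\[
 S(\alpha)=\begin{cases}
 \alpha\log\alpha-\alpha-1-\max_x\log\bigl(xI(x,0)^\alpha\bigr),&\alpha<1,\\
 -2-\max_v\log\bigl(v^{\alpha-1}I_*(v)\bigr),&\alpha>1.\end{cases}
\]
\textup{(c)} At $r=n$ a second stretched exponential appears:
\[
 \log\RV_{n,n}=2n\log n+n\log\frac{15\sqrt3}{e^2}+5\sqrt{\frac n{12}}
 +a_1\Bigl(\frac{81n}{50}\Bigr)^{1/3}+o(n^{1/3}).
\]
\end{corollary}

As $x\to0$, the function $f/x$ tends to $C=w^{-1/2}E$. This is the path
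kernel of \cite{PV26} at activity $1/v$, evaluated at $vu$, and
$v^2I_*(v)$ is the pressure integral of that paper.

\begin{corollary}[The total count]\label{total}
Take $v=1$, let $\xi,\rho$ refer to $C$, and write $I_*=I_*(1)$. Then
\[
 \sum_r\RV_{n,r}\sim
 \frac{2^{3/2}\pi\Ai'(a_1)I_*^{2/3}(1-2\rho)^{5/3}e^{\Omega_*}}
      {\xi^{1/2}C''(\xi)^{1/6}(1+\rho)^{5/6}}\,
 n^{-2/3}e^{a_1\beta_*n^{1/3}}\Bigl(\frac{n^2}{e^2I_*}\Bigr)^n,
\]
where
\[
 \beta_*=(2I_*)^{-1/3}\int_\xi^\rho\frac{C''^{2/3}}{C'}\,du,\qquad
 \Omega_*=\int_\xi^\rho E\Bigl(\frac{1-C}{2w^{3/2}}+B_2C^2\Bigr)
 \frac{C''}{C'^3}\,du.
\]
\end{corollary}

Section~\ref{sec:exact} turns the count into a passage-time problem.
Section~\ref{sec:kernel} estimates its jump measure, and
Section~\ref{sec:airy} solves it asymptotically.
Sections~\ref{sec:local} and~\ref{sec:proofs} extract the coefficients.

\subsection{Conventions and scope}
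A network is a simple acyclic digraph with one root, of degree $(0,1)$,
with $n$ labelled leaves of degree $(1,0)$, and with all other vertices
of degree $(1,2)$ or $(2,1)$. Vertices of the last kind are
reticulations. We count isomorphism classes respecting the labels. The
network is reticulation-visible if each reticulation separates some leaf
from the root. It is tree-child if no non-leaf vertex has only
reticulations as children.

The letters $c,K$ denote positive constants which may change from line
to line. Asymptotic statements are proved along arbitrary sequences, and
we pass to subsequences freely. We obtain no rate of convergence in
\eqref{mainformula}. For $0<\eta<\infty$ the value $\mathcal H(\eta)$ is
obtained as a limit, not in closed form.

\section{An exact queueing representation}\label{sec:exact}

\subsection{Components and their weights}
Deleting the arcs which enter reticulations leaves $r+1$ tree
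components. Each is a planted binary tree whose terminal positions are
leaves or \emph{ports}, the places of the deleted arcs. Call a component
\emph{leafy} if it has a leaf, and \emph{bare} otherwise. Let $j(\Gamma)$
be the number of reticulations with both parents in the component
$\Gamma$. The first lemma restates the characterization in
\cite{GYZ19,CF24}.

\begin{lemma}\label{visible}
A network is reticulation-visible if and only if $j(\Gamma)\ge1$ for
every bare $\Gamma$. In that case every automorphism of the multigraph
of components which respects the leaves fixes all components.
\end{lemma}
\begin{proof}
Under the condition, one can descend from any component to a leafy one
through reticulations whose two parents lie in the preceding component.
This proves visibility, and the same chain read upwards proves rigidity.
Conversely, let $\Gamma$ be bare with $j(\Gamma)=0$. It is not the root
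component, which contains both parents of the first reticulation in a
topological order. Every reticulation has a parent outside $\Gamma$.
By induction along that order, all other components, and so all leaves,
can be reached without entering $\Gamma$.
\end{proof}

For a function $p(j)=\sum_{m\ge1}p_m\binom jm$, give a network the weight
$p(N)=\prod_{\Gamma\text{ bare}}p(j(\Gamma))$. We want
$p=\mathbf1_{\{j\ge1\}}$, but this weight leads to divergent series.
Call $p$ \emph{admissible} if $p_1=1$, $|p_m|\le K^m/m!$, and
$1/2\le p(j)\le Kj^2$ for $j\ge1$. The weights $j$ and $j^2$ are admissible.

\begin{lemma}\label{laguerre}
For $0<\delta<1/2$ there is an admissible $p$ with $|p(j)-1|\le\delta$
for all $j\ge1$. Every reticulation-visible network then satisfies
$|p(N)-1|\le\delta\prod_{\Gamma\text{ bare}}j(\Gamma)$.
\end{lemma}
\begin{proof}
The Laguerre polynomials $\mathsf L_j(t)=\sum_m\binom jm(-t)^m/m!$
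satisfy $|\mathsf L_j(t)|\le e^{t/2}$ for $t\ge0$
\cite[\S18.14]{DLMF}, and $\int_0^\infty e^{-t}\mathsf L_j\,dt=0$ for
$j\ge1$. For large $Q$ take
\[
 p(j)=\int_0^Qe^{-t}(1-\mathsf L_j(t))\,dt\Big/\int_0^Qte^{-t}\,dt .
\]
Then $p_1=1$, $|p_m|\le Q^{m-1}/m!$, and $p(j)=1+O(e^{-Q/2})$ uniformly
in $j\ge1$. If $m$ bare components have $j\ge2$, then
$|p(N)-1|\le(1+\delta)^m-1\le\delta2^m$.
\end{proof}

Let $Z_k(x,v)$ be the sum of $p(N)x^nv^{r+1-k}/n!$ over all networks
with $k$ leafy components. The weighted count with given $n,r$ is
\begin{equation}\label{sumk}
 \RV^p_{n,r}=n!\sum_k[x^nv^{r+1-k}]Z_k(x,v).
\end{equation}

\subsection{A functional equation}
For a power series $z(u)$ put
\begin{equation}\label{gluing}
 \mathcal G(z)=\sum_{m\ge0}\frac1{2^mm!}\sum\prod_{a=0}^mz^{(d_a)}(0).
\end{equation}
The inner sum is over \emph{gluings}. A gluing assigns to each of the
vertices $1,\dots,m$ an ordered pair of possibly equal parents in
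$\{0,\dots,m\}$, without loops or directed cycles. The outdegree of $a$
is $d_a$.

\begin{proposition}\label{functional}
Put $\vartheta(z)=T(z)/2-z$. Let $z(u)$ be the power series in $s$,
without constant term, which solves
\begin{equation}\label{zeq}
 z=sA(u+\vartheta(z))+v\sum_{m\ge1}p_m\frac{z^m}{m!}
 \bigl(\partial_z+\tfrac12\partial_u^2\bigr)^mT(u+\vartheta(z)).
\end{equation}
The derivatives are taken before $z(u)$ is substituted. Then
$Z_k(x,v)=[s^k]\mathcal G(z)$.
\end{proposition}
\begin{proof}
As in \cite{GRZ20}, view a component as a tree in which the two ports of
a reticulation internal to it carry the same label. Let $\mathcal W(u,z)$
be the exponential generating function, with $u$ marking single labels
and $z$ doubled labels. No doubled label may form a cherry, since
networks are simple.

The series $e^{z\partial_u^2/2}T(u)$ counts all trees with single and
doubled labels, each divided by its number of automorphisms. Call a
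vertex a twin if its two subtrees are identical. No label is repeated
within either subtree, so twins are never nested, and each contributes
a factor $1/2$. We must multiply by $0=1-1$ for a twin over one doubled
label, and by $2=1+1$ for every other twin. Expand this product, and
collapse the selected twins to terminal positions. A collapsed position
has series $-z/2+(T(z)-z)/2=\vartheta(z)$. Hence
$\mathcal W=e^{z\partial_u^2/2}T(u+\vartheta(z))$.

By Lemma~\ref{visible}, $\sum_kZ_ks^k$ counts, with no further symmetry
factor, acyclic assemblies of vertices with series
\[
 s\bigl(\mathcal W(x+u,z)-\mathcal W(u,z)\bigr)+v\,p(z\partial_z)\mathcal W(u,z),
\]
in which each child uses either one doubled port or single ports of two
different parents. The count is unchanged if we apply
$e^{-z\partial_u^2/2}$ to this series and allow a child to use two single
ports of one parent. Conjugation by $e^{z\partial_u^2/2}$ turns
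$\partial_z$ into $\partial_z+\partial_u^2/2$, so the new series is the
right side of \eqref{zeq}. Finally contract the doubled ports. This
preserves acyclicity in both directions, and the contracted vertices are
rooted trees counted by $z(u)$.
\end{proof}

As a check, write $z_d=[u^d]z$. Then
$\mathcal G(z)=z_0+z_0z_2+z_0(3z_0z_4+3z_1z_3+z_2^2)+\cdots$.
With $p_m=(-1)^{m-1}$ the proposition gives $\RV_{2,r}=1,2,5,2$, and the
total $6(203/8-699/4+3311/8)=1587$ for $n=3$. Both totals agree with the
table in \cite{PV26}.

\subsection{The queue}
Let $z(u)=\int e^{u\ell}\nu(d\ell)$ be the transform of a signed measure
on $(0,\infty)$. A \emph{path} consists of an initial load $\ell_0$ and
jumps $\ell_j$ at times $0<y_1<y_2<\cdots$. Its workload and its weight are
\[
 W(y)=\ell_0+\sum_{y_j\le y}\ell_j-y,\qquad
 \nu(d\ell_0)\prod_jy_j\,dy_j\,\nu(d\ell_j).
\]
The path ends when $W$ first vanishes. The next proof uses a last-in,
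first-out exploration, a device employed for undirected random graphs
in \cite{BDW18}.

\begin{proposition}\label{queue}
The $m$th term of \eqref{gluing} is the total weight of the completed
paths with $m$ jumps.
\end{proposition}
\begin{proof}
We have $z^{(d)}(0)=\int\ell^d\nu(d\ell)$. Give each vertex an interval
of length $\ell$, and regard $\ell^d$ as the volume of the positions, on
that interval, of the tails of its $d$ outgoing arcs. Scan the root
interval at unit speed. On meeting the second tail of the two arcs which
enter a vertex, interrupt the scan, scan that vertex by the same rule,
and then resume. Every vertex is reached exactly when there is no
directed cycle. At an interruption at time $y_j$, the first tail may lie
anywhere in the part already scanned, which has length $y_j$. The order
of the vertices and of the tails in each pair cancels $2^mm!$. Finally,
$W$ is the length which has been reached but not yet scanned.
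\end{proof}

\section{Uniform estimates for the kernel}\label{sec:kernel}
Throughout, $0\le u<\rho$, $\Delta=\rho-u$, $\Delta_x=\rho_x-u$,
$\Delta_v=\rho_v-u$, and $L_*=1/F'(\xi)$. Note that
$\rho_v\asymp1/(1+v)$, and that $w_v\sim(v/2)^{2/3}$ as $v\to0$.
A sequence of parameters $(x,v,s)$ is \emph{regular} if
\[
 s\asymp v,\qquad k\to\infty,\qquad v=o(k),\qquad k\rho_x\ge c.
\]
We assume that $x$, $v$, $s/v$, $\eta$ and $k\rho_x$ converge in
$[0,\infty]$. The sequence is of \emph{pole}, \emph{mixed} or
\emph{branch} type according as $\eta$ tends to $0$, to a positive
number, or to $\infty$. The weight $p$ is admissible and fixed.

\subsection{A positive reference measure}
\begin{lemma}\label{positive}
The function $F$ is the transform of a positive measure $\nu_0$ which
dominates $cF(0)$ times the uniform law on $[0,3(1+v)]$. If $x\ge1/4$ and
$v$ is small, its density is at least $cs\ell^{-3/2}e^{-\rho\ell}$ for
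$\ell\ge1$.
\end{lemma}
\begin{proof}
By \cite[Lemma~6.3]{PV26}, $C(u)=\int(1-tu)^{-1}\varrho(dt)$ for a
probability measure $\varrho$ on $(0,1/\rho_v]$. Thus $C$ is the
transform of a mixture of exponential laws. The mean of $\varrho$ is
$C'(0)=1+v$, so it puts mass at least $c$ on $t\ge(1+v)/2$. Now
$f=C\sqrt wA$, where $\sqrt wA=x+\cdots$ is a series in $x$ and $1/w$
with nonnegative coefficients. Powers of $1/w$ are transforms of gamma
laws, and $F(0)\asymp sx$. This proves the first claim. For the second,
$A$ has density $(e^{x\ell}-1)e^{-\ell/2}/\sqrt{2\pi\ell^3}$, while
$E-1=\sum_{m\ge1}(vB)^m$ has a signed density which is
$O(v\ell^{-1/2}e^{-\ell/3})$.
\end{proof}

\begin{lemma}\label{derivatives}
For all parameters and $2\le j\le4$,
\begin{gather}
 \frac c{\sqrt{w\Delta}}\le\frac{F'}F\le\frac K\Delta,\qquad
 F^{(j)}\le KF'\Delta^{1-j},\label{der}\\
 \xi\asymp\rho,\qquad F(\xi)\asymp sx,\qquad
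 k\asymp\rho L_*\asymp L_*^2F(\xi)\asymp\rho^2/(sx).\label{sizes}
\end{gather}
Along a regular sequence, $xv\to0$ and $\rho-\xi\asymp\rho\rho_x$.
Moreover $F''\asymp F'/\Delta$, provided in the mixed type that
$\Delta\ge cw$.
\end{lemma}
\begin{proof}
We have $A\asymp x/\sqrt w$ and, for fixed $j\ge1$,
$A^{(j)}\asymp xw^{-1}\Delta_x^{1/2-j}$ and $B^{(j)}\asymp w^{-3/2-j}$.
Also $E'/E=B'(u)/(B(\rho_v)-B(u))$. Separating $\Delta_v\le w/4$ from the
opposite case gives $1/w+E'/E\asymp1/\Delta_v$, and then
$E^{(j)}\le KE'\Delta_v^{1-j}$. Leibniz's rule proves \eqref{der}, which
at $u=\xi$ gives $\xi\asymp\rho$. By Lemma~\ref{positive}, $F$ is
log-convex, so $F(0)\le F(\xi)\le eF(0)$. Since
$\xi L_*\le2k\le\rho L_*$, we obtain \eqref{sizes}, and hence $xv\to0$.

In the branch type $E'/E=o(1/w)$, so $F'\sim sA'E$ and
$F''\ge cF'/\Delta$. In the other two cases $F'/F\ge c/\Delta$, and we use
$F''\ge F'^2/F$. Finally $F'/F=1/\xi$ at $\xi$. If $x\to1/2$, then
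$F'/F\asymp\Delta^{-1/2}$, so $\rho-\xi\asymp\rho^2$. If $v\to\infty$, then
$F'/F\asymp1/\Delta$, so $\rho-\xi\asymp\rho$. Otherwise $\rho\asymp1$,
and \eqref{der} gives $\rho-\xi\ge c$.
\end{proof}

\subsection{The exact kernel as a perturbation}
The part of \eqref{zeq} which is linear in $(s,z)$ is $sA+vBz$. Therefore
\begin{equation}\label{zeq2}
 z=F+sE\sum_{m\ge1}A_mz^m+vE\sum_{m\ge2}B_mz^m .
\end{equation}
Here $A_m$ is a linear combination, with constant coefficients, of
$A',\dots,A^{(m)}$, and $B_m$ is one of $T',\dots,T^{(2m)}$. We have
$A_1=-A'/2$. The function $B_2$ is that of \eqref{B2} when $p(2)=1$, and
in general differs from it by $O(|p(2)-1|w^{-7/2})$. When working with a
weight $p$, we use its own $B_2$ in $F_1$, $\Omega$ and $\mathcal M$.

Let $\bar z$ solve \eqref{zeq2} with all these constant coefficients
replaced by their absolute values. Put $Y=z-F$ and $\bar Y=\bar z-F$.
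For $a\ge1$, both $EA^{(a)}$ and $ET^{(a)}$ are $C$ times a nonnegative
series in $x$ and $1/w$. Hence $\bar Y$ dominates $Y$ coefficientwise in
$(s,x,v,u)$. For the same reason, $z$ and $\bar z$ are transforms of
measures $\nu,\bar\nu$ with $|\nu-\nu_0|\le\bar\nu-\nu_0$,
coefficientwise in $s$. A bar will always refer to $\bar\nu$. Set
\[
 \kappa=\frac{F'}w+\frac F{\Delta_x},\qquad
 D=E\bigl(sA'F+vw^{-7/2}F^2\bigr).
\]

\begin{lemma}\label{perturbation}
We have $D\le FF'/w$. Wherever $\kappa$ is below a small constant,
\[
 \bar Y\le KD,\qquad \bar Y'\le\frac{KFF'}{w\Delta},\qquad Y=F_1+O(\kappa D).
\]
The function $DF''/F'^3$ is $O((w\Delta)^{-1/2})$. It is
$O(1+vw^{-5/2})$ for $w\ge3(1-2\rho)$, and its integral over $(0,\rho)$
is bounded.
\end{lemma}
\begin{proof}
The first claim follows from $F'=sEA'+vEB'F$ and $B'\ge w^{-5/2}$.
Cauchy's estimates, on discs of radii $c\Delta_x$ and $cw$, bound the
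majorants of $A_m$ and $B_m$ by $K^mA'\Delta_x^{1-m}$ and
$K^mw^{1/2-2m}$. Indeed, the term of index $l\le m$ in \eqref{zeq} has at
most $2l$ derivatives, and $|p_l|(2l)!/l!\le K^l$. Since $D\le\kappa F$
and $F/w^2\le K\kappa$, the iteration of the majorant equation from $F$
stays below $2F$. This gives the estimates for $\bar Y$ and $Y$.
For the derivative use $\bar Y'(u)\le2\bar Y(u+\Delta/2)/\Delta$ and
\eqref{der}.

The first bound on $DF''/F'^3$ follows from \eqref{der}. For
$w\ge3(1-2\rho)$ we have $E\le K$ and $F'/F\asymp1/w\asymp1/\Delta$,
which gives the second. This range is nonempty only if $w_v\le1/3$, and
then $vw_v^{-3/2}=1/\rho_v\le3$. The two bounds together control the
integral.
\end{proof}

Put $\Delta_*=\gamma^{1/3}$ in the pole type, and $\Delta_*=s^{2/3}$
otherwise. Then $\Delta_*=o(1-2\rho)$ except in the mixed type. With
$\hat\Delta=\Delta/\Delta_*$, $\hat w=w/\Delta_*$,
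$\hat x=\lim x/\Delta_*$ and $\hat v=\lim v/s$, formula \eqref{kernel} gives
\begin{equation}\label{limits}
 \frac F{\Delta_*^2}\to\frac1{\hat\Delta},\qquad
 \frac F{\Delta_*^2}\to\frac{\sqrt{\hat w}-\sqrt{\hat w-2\hat x}}{1-\hat v\hat w^{-3/2}/2},
 \qquad
 \frac{F-F(\rho)}{\Delta_*^2}\to-\sqrt{2\hat\Delta}
\end{equation}
in the pole, mixed and branch types respectively. Fix $R>0$ and consider
the point where $F'=\Delta_*/R$. There $\kappa\to0$ in the pole and
branch types. In the mixed type, $\kappa\le K/R$ and $\Delta\ge cw$ for
large $R$. As $\kappa$ increases with $u$, Lemma~\ref{perturbation}
applies to the left of this point.

\subsection{Dependence on the parameters}
Integration by parts gives $I=\max_q\int_0^q\max_u(u-tf(u))\,dt$. If
$\partial$ is $\partial_x$ or $\partial_v$, then $\partial f/f'$ is
bounded in $u$, locally uniformly in $(x,v)$. Hence $I$ is continuously
differentiable and, as in \cite[Lemma~11.2]{PV26},
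\begin{equation}\label{variation}
 \partial I=-\int_\xi^\rho\frac{\partial f\,f''}{f'^3}\,du,\qquad
 I=\int_\xi^\rho\frac{ff''}{f'^3}\,du=\frac12\int_\xi^\rho\frac{uf''}{f'^2}\,du.
\end{equation}
Define
\[
 \mu_1=-kx\partial_x\log(xI),\quad\mu_2=-kv\partial_v\log I,\quad
 \tau_1^2=\frac{kx}{\rho_x^2},\quad\tau_2^2=\frac{kv}{(1+v)^2}.
\]
Since $x\partial_xf\ge(1+x/2)f$ and $0\le v\partial_vf\le uf'$, we have
$\mu_1\ge kx/2$ and $0\le\mu_2\le2k$.

\begin{lemma}\label{parameters}
The following expansions hold and may be differentiated once, the last
two with respect to $\log x$ and $\log v$:
\begin{align}
 I&=\tfrac12\rho_x^2\bigl(1+\tfrac43\rho_x+O(\rho_x^2+v)\bigr)
   &&(x\to\tfrac12,\ v\to0),\label{exp1}\\
 -\log(xI)&=\log(15\sqrt3)+\tfrac52x+\tfrac{25\sqrt3}8v+O(x^2+v^{5/3})
   &&(x\to0,\ v\to0),\label{exp2}\\
 -\log(xI)&=\log(12v^2)+\tfrac{19}4v^{-1}+O(x+v^{-2})
   &&(x\to0,\ v\to\infty).\label{exp3}
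\end{align}
Along a regular sequence, $\sigma_j^2=O(\tau_j^2)$ and, for
$\theta_j=O(1/(1+\tau_j))$,
\begin{equation}\label{mgf}
 -k\log\frac{e^{\theta_1}I(xe^{\theta_1},ve^{\theta_2})}{I(x,v)}
 =\chi_1(\theta_1)+\chi_2(\theta_2)+o(1).
\end{equation}
Here $\chi_j(\theta)=\mu_j\theta+\sigma_j^2\theta^2/2$ if
$\tau_j\to\infty$, and $\chi_j(\theta)=\mu_j(e^\theta-1)$ with
$\mu_j=O(1)$ if $\tau_j$ is bounded. This change of $(x,v)$, together
with a change of $k$ by $O(\sqrt k)$, multiplies
$\Delta_*^{5/2}\mathcal M$ by $1+o(1)$.
\end{lemma}
\begin{proof}
Write $\Theta=(k/(2xI))^{1/3}J$, where
$J=\int_\xi^\rho(f''/x)^{2/3}(f'/x)^{-1}du$. Since $xv\to0$, there are
three cases.

\emph{The limit of $x$ is positive.} Then $kv=O(1)$. The substitution
$\Delta=t^2$ makes the integrands of $I$ and $J$ analytic in $(t,x,v)$ up
to $t=0$. So $I$ and $J$ are analytic at the limit point. If $x\to1/2$,
the endpoint $\sqrt{\rho-\xi}$ is $\rho_x$ times a nonvanishing analytic
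function, and $I/\rho_x^2$ and $J/\rho_x$ are analytic and nonzero.
Taylor's formula gives \eqref{mgf} and shows that $\Theta$ changes by
$o(1)$. At $v=0$ the inverse of $f$ is $u=(1-x-f^2/4-x^2/f^2)/2$.
With $a=f(\xi)/\sqrt{2x}$ this gives
\[
 x=\frac{2a^2}{(3-a^2)(1+a^2)},\qquad
 I(x,0)=\frac{9-30a^4+16a^5+5a^8}{30a^2\{(3-a^2)(1+a^2)\}^{3/2}},
\]
and expansion at $a=1$ yields \eqref{exp1}.

\emph{The limit of $v$ is positive or infinite.} Then $kx=O(1)$. The
integrands are analytic at the simple pole, so $xI$ and $J$ are analytic
at a finite limit point. If $v\to\infty$, use $vu$ as the variable; then
$v^2xI$ and $J$ are analytic in $(x,1/v)$ at the origin. Taylor's formula
applies again. The coefficients in \eqref{exp3} are those of
\cite[Proposition~11.3]{PV26}.

\emph{Both $x$ and $v$ tend to zero.} Then $kxv\asymp1$, so both $\tau_j$
tend to infinity. Put $w_*=\max(x,v^{2/3})$, keep it fixed while the
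parameters vary, and split the integrals at $w=Kw_*$. For $w\ge Kw_*$,
the integrands of $2xI$ and $J$ are $w^{3/2}$ and $3^{2/3}w^{-1/6}$ times
analytic functions of $(x/w,\,v/w^{3/2},\,w)$. These functions equal one
when their first two arguments vanish. By scaling, the remaining parts
are $w_*^{5/2}$ and $w_*^{5/6}$ times functions of
$(x/w_*,\,v/w_*^{3/2},\,w_*)$. In the pole and branch types the latter are
analytic at the limit point, as in the first two cases. In the mixed
type the first is continuously differentiable, as in \eqref{variation}.
The second is continuous, because its rescaled integrand is
$O(\hat\Delta^{-2/3})$.

Termwise integration gives \eqref{exp2}. Its constants come from
\eqref{variation}, with
$f/x=w^{-1/2}+xw^{-3/2}/2+vuw^{-2}+\cdots$ and $\xi\to1/3$. In the mixed
type $kw_*^{5/2}\asymp1$, so the inner parts change $k\log I$ and
$\Theta$ by $o(1)$, contribute $O(1)$ to $\mu_j$, and can be set aside.
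After that, the pure logarithmic derivatives of $-\log(xI)$ of each fixed
order are asymptotic to $\frac52x$ and $\frac{25\sqrt3}8v$. The mixed
ones are $O(xv\log(1/w_*))$, and those of $J$ are $O(x^{5/6})$ and
$O(v^{5/9})$. The calculation also applies on the axes $v=0$ and $x=0$,
where it evaluates $\sigma_j^2$. This proves \eqref{mgf}, and shows
again that $\Theta$ changes by $o(1)$.

In every case, Lemma~\ref{perturbation} gives dominated convergence for
$\Omega$, on the scales $w\asymp1$ and $w\asymp w_*$. Its limit depends
only on the limits of $x,v,\eta$, which are unchanged. The other factors
of $\Delta_*^{5/2}\mathcal M$ change by $1+o(1)$ because $sx$, $\xi$ and
$\rho-\xi$ do.
\end{proof}

\section{The Airy law of the passage time}\label{sec:airy}
A path which survives for a long time stays close to the boundary
$W=0$. Its local profile is an Airy function, as for Brownian motion
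above a concave barrier \cite{Gr89,FS05}. Corrected Airy profiles for
enumerative recurrences appear in \cite{EFW21,MS26}. Here we need one
correction, uniformly in the jump measure.

Fix a regular sequence and a time $L\sim L_*$. Let $u_y$ solve
$yF'(u_y)=1$. Evaluating at $u_y$, put
\begin{gather*}
 \eps=(2F'')^{1/3},\qquad b=y\eps,\qquad\omega=\tfrac12y\eps^2,\qquad
 \lambda=\frac{F''}{F'}=\eps\omega,\qquad g=\frac{F'F'''}{F''^2},\\
 \Phi(y)=\int_0^y\bigl(tF(u_t)-u_t\bigr)dt,\qquad
 \Theta(y)=\int_0^y\frac{dt}{b(t)}.
\end{gather*}
The local units of time and workload are $b$ and $\omega$. We have
$\Phi(L_*)=-k$, $\Theta(L_*)=\Theta$ and $\int_0^{L_*}yF_1\,dy=\Omega$.
Furthermore $du_y/dy=-1/(b\omega)$ and $d\log\eps/d\log y=-g/3$, where
$g\ge1$ by Cauchy--Schwarz. With Lemma~\ref{derivatives} this gives
\begin{equation}\label{epsbounds}
 \int_y^L\eps^2\,d\Theta\le3\eps(y),\qquad
 \eps(L)^3\asymp\frac1{k\rho_x},\qquad\Theta(L)\le\frac3{\eps(L)}=O(k^{1/3}).
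\end{equation}
If $k\rho_x\to\infty$, then $\Delta_*L\to\infty$ by \eqref{limits}, and we
take $y_0=R/\Delta_*$ with $R$ large. Otherwise $x\to1/2$, the type is
branch, and $\Delta_*L\asymp1$; we then take $y_0=L/4$. On $[y_0,L]$,
Lemmas~\ref{derivatives} and~\ref{perturbation} give
\begin{equation}\label{hyp}
 F'''\le K\lambda F'',\quad F''''\le K\lambda^2F'',\quad
 y^2\bar Y\le K,\quad y^2\bar Y'\le K\lambda,\quad\int_{y_0}^Ly\bar Y\,dy\le K.
\end{equation}

We use an exponential tilt. Multiply the weight of a portion of a path
by the exponential of the increment of $u_yW(y)-\Phi(y)$. For the measure
$\nu_0$, the result is the law of a Poisson process of jumps with intensity
\begin{equation}\label{tilt}
 y\,e^{u_y\ell}\,dy\,\nu_0(d\ell),\qquad\text{multiplied by}\qquad
 \exp\Bigl(-\int\frac W{b\omega}\,dy\Bigr)\le1.
\end{equation}
Under this law $W$ has no drift. For $\bar\nu$ the same description of the
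jumps holds up to the bounded factor $\exp\int y\bar Y\,dy$.

\subsection{An almost conserved quantity}
Let $G_y(dW)$ be the weight of the paths alive at time $y$. Put
\[
 N(y)=b^{1/2}\exp\Bigl\{\Phi(y)+a_1\Theta(y)+\int_{y_0}^ytY(u_t)\,dt\Bigr\}.
\]
Let $m_y$ be the image of $e^{u_yW}G_y(dW)/N(y)$ under $\zeta=W/\omega$,
and let $M(y)$ be the total mass of $\bar m_y$. Note that
$|m_y|\le K\bar m_y$. With $\phi_j(\zeta)=\Ai(a_j+\zeta)$, define
\[
 \varphi=\Bigl\{1-\eps\Bigl(\frac{ga_1}6\zeta+\frac{g-1}4\zeta^2\Bigr)\Bigr\}\phi_1,
 \qquad P(y)=\int\varphi\,dm_y .
\]

\begin{lemma}\label{conserved}
If \eqref{hyp} holds and $\eps(y_0)$ is small enough, then for
$y_0\le y\le L$,
\[
 M(y)\le KM(y_0),\qquad|P(L)-P(y)|\le K\eps(y)M(y_0).
\]
\end{lemma}
\begin{proof}
Let $\psi(y,\zeta)$ be a test function, and let primes on it denote
derivatives in $\zeta$. The forward equation reads
$\frac d{d\Theta}\int\psi\,dm_y=\int\mathcal L\psi\,dm_y$, minus $\psi(y,0)$
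times the flux of ending paths. Expand the jump part of the generator
of \eqref{tilt} to third order. Using \eqref{hyp} and
$d\log\omega/d\log y=1-2g/3$, we find
\begin{equation}\label{generator}
 \mathcal L\psi=\psi''-(\zeta+a_1)\psi
 +\eps\Bigl\{\frac g3\psi'''-\Bigl(1-\frac{2g}3\Bigr)\zeta\psi'
 -\Bigl(\frac12-\frac g6\Bigr)\psi+y\partial_y\psi\Bigr\}
 +O(\eps^2\|\psi\|_{C^4}).
\end{equation}
Here $\nu-\nu_0$ contributes $byY\psi$, which is cancelled by $N$, and an
error $by\bar Y'\|\psi'\|_\infty/\omega$, which lies in the remainder.

Take $\psi=\varphi$, which vanishes at zero. By Airy's equation,
$\phi_1'''=\phi_1+(a_1+\zeta)\phi_1'$. So the braces applied to $\phi_1$ give
\[
 \frac{g-1}2\phi_1+\Bigl(\frac{ga_1}3+(g-1)\zeta\Bigr)\phi_1'.
\]
The function $\varphi''-(\zeta+a_1)\varphi$ is exactly $-\eps$ times this
expression. Since \eqref{hyp} bounds $g$ and $y\,dg/dy$, we obtain
$\mathcal L\varphi=O(\eps^2)$. Thus $dP/d\Theta$ and $d\bar P/d\Theta$ are
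$O(\eps^2M)$.

Next take $\psi=2-e^{-4\zeta}$. We have $\psi''-(\zeta+a_1)\psi<-2\psi$
near zero and for large $\zeta$, and $\phi_1$ is positive in between.
Hence $\mathcal L\psi\le-\psi+K\varphi$ for small $\eps$. For $\bar\nu$
the flux is nonnegative, so
\[
 \frac d{d\Theta}\int\psi\,d\bar m_y\le-\int\psi\,d\bar m_y+K\bar P .
\]
By \eqref{epsbounds},
$\sup M\le2M(y_0)+K\sup|\bar P|\le KM(y_0)+K\eps(y_0)\sup M$.
Both assertions follow.
\end{proof}

\subsection{The end of the path}
Let $h(L)$ be the weight of the paths ending in $[L,L+L/k^2]$, divided by
$L/k^2$. This averaging lets us discard sets of paths of very small
weight. The function $\Phi$ varies by $o(1)$ on the interval.

\begin{lemma}\label{end}
If $\eps(L)\to0$, then
$h(L)=\dfrac{N(L)}{b(L)}\Bigl(\dfrac{P(L)}{\Ai'(a_1)}+o(M(y_0))\Bigr)$.
\end{lemma}
\begin{proof}
Fix $\delta>0$, and put $y_1=L-\delta b(L)$ and $t=(L^2-y_1^2)/2$.

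\emph{The profile at $y_1$.} By \eqref{generator},
\[
 \frac d{d\Theta}\int\phi_j\,dm_y=(a_j-a_1)\int\phi_j\,dm_y+O_j(\eps M).
\]
Integration from $L/2$ shows that $\int\phi_j\,dm_{y_1}=o(M(y_0))$ for
$j\ge2$. The $\phi_j$ form an orthogonal basis of $L^2(0,\infty)$, with
$\|\phi_1\|_2=\Ai'(a_1)$. The expansion of a smooth function with compact
support in $(0,\infty)$ converges uniformly. So, against continuous
functions vanishing at $0$ and $\infty$,
\begin{equation}\label{profile}
 m_{y_1}(d\zeta)=P(L)\Ai'(a_1)^{-2}\phi_1(\zeta)\,d\zeta+o(M(y_0)).
\end{equation}

\emph{A ballot estimate.} Fix $W=W(y_1)$ and the multiset of jumps in
$(y_1,L]$, with sum $X=L-y_1-W$. In the time $\sigma=(L^2-y^2)/2$ their
positions are independent and uniform on $[0,t]$. The path ends at $L$
exactly when the jumps in $(y,L]$ have sum less than $L-y$ for all
$y_1\le y<L$. Now $\sigma/L\le L-y\le2\sigma/(L+y_1)$. By Tak\'acs's
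ballot theorem \cite{Ta67}, the probability of staying below a line
$a\sigma$ is $(1-X/(at))_+$. Hence the path ends at $L$ with probability
\begin{equation}\label{ballot}
 \frac W{L-y_1}+O\Bigl(\frac{L-y_1}L\Bigr).
\end{equation}

\emph{A local limit.} Tilt the jumps in $(y_1,L]$ by the constant
$u=u_L$. Those of $\bar\nu-\nu_0$ have total intensity $o(1)$. The sum of
those of $\nu_0$ has mean $L-y_1-\delta^2\omega$ and variance
$(2\delta+o(1))\omega^2$. It is asymptotically Gaussian by \eqref{hyp}.
Lemma~\ref{positive} gives
\begin{equation}\label{fourier}
 t\,\Re\bigl(F(u)-F(u+\ii\theta/\omega)\bigr)
 \ge c\delta\min\{\theta^2,|\theta|^{1/2},k^{2/3}\}.
\end{equation}
For this, use the first part of that lemma and $\lambda\asymp1+v$ if
$\lim x<1/2$, and the second part and $\lambda\asymp\rho^{-2}$ otherwise.
Also $|F(u+\ii\theta)|\le KF(u)|\theta|^{-1/2}$ for
$|\theta|\ge K(1+v)^2$, and $v,\omega\le k^K$. Discard the paths with fewer
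than three jumps from $\nu_0$ in $(y_1,L]$. Their tilted probability is
$O(e^{-c\delta k^{2/3}})$, so they are negligible in $h(L)$. The remaining
characteristic functions have uniformly integrable tails. Thus the
rescaled density of $X$ converges uniformly.

The two tilts differ by the factor $e^{-\delta\zeta(1+o(1))+O(\delta^3)}$.
All estimates are uniform over the averaging interval. Therefore
\[
 \frac{b(L)h(L)}{N(L)}=(1+O(\delta))\int\frac{\zeta+O(\delta^2)}\delta\,
 \frac{e^{-\delta\zeta-(\zeta-\delta^2)^2/(4\delta)}}{\sqrt{4\pi\delta}}\,
 m_{y_1}(d\zeta)+o(M(y_0)).
\]
The term $O(\delta^2)$ contributes $O(\sqrt\delta M(y_0))$. Insert
\eqref{profile}, let $\delta\to0$, and use
$\phi_1(\zeta)\sim\Ai'(a_1)\zeta$.
\end{proof}

\subsection{The beginning of the path and the amplitude}
\begin{proposition}\label{passage}
Put $h_*(L)=\Delta_*^{5/2}b(L)^{-1/2}e^{\Phi(L)+\Omega}\sum_je^{a_j\Theta(L)}$.
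Along a regular sequence,
\[
 h(L)=(\mathsf c+o(1))h_*(L),\qquad\bar h(L)=O(h_*(L)).
\]
The constant $\mathsf c$ is $2^{7/6}\sqrt\pi\Ai'(a_1)$ in the pole type
and $2^{1/6}$ in the branch type. In the mixed type it depends only on
$\hat x,\hat v,p$, and it is positive for $p(j)=j$.
\end{proposition}
\begin{proof}
Measure time and workload in the unit $1/\Delta_*$. This divides $z$,
$e^{-\Phi}h$ and $P$ by $\Delta_*^2$, $\Delta_*^3$ and $\Delta_*^{5/2}$.

\emph{Convergence at a fixed time.} Fix a rescaled time $y\ge y_0$, and
tilt all jumps before $y$ by the constant $u_y$. We claim that $m_y$
converges weakly to the measure of a limiting queue, and that $M(y)$ is
bounded. The normalizing quantities converge by \eqref{limits} and
dominated convergence.

In the pole and mixed types the tilted measures $\nu_0$, $\bar\nu-\nu_0$
and $\bar\nu-\nu$ are positive and of bounded mass. Their transforms
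converge, by \eqref{limits} and termwise in \eqref{zeq2}, so the measures
converge weakly. The number of jumps has uniformly summable tails, and
the boundary of the survival event is null because the jump times have a
density. This proves the claim. In the pole type,
$y^2\bar Y\le K\sqrt{\Delta/w}\to0$, so only $\nu_0$ survives in the limit.

In the branch type $\bar Y$ tends to zero in the same way, but the limit
of $\nu_0$ has infinite mass. By \eqref{limits}, $\ell e^{u_y\ell}\nu_0(d\ell)$
converges weakly to a finite measure without an atom at zero. So the
jump process converges to a tilted stable subordinator. The survival
probabilities converge as well, since the limiting workload, if not
stopped, becomes negative immediately after reaching zero. Before time
$y/2$ the drift is at most $-1/2$. Thus a path with initial load $\ell_0$
survives with probability at most $4\ell_0/y$, and its expected lifetime
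up to $y$ is at most $4\ell_0$. Small initial loads are therefore
uniformly negligible, and the paths which use $\bar\nu-\nu_0$ have weight
$O(\bar Y)$. The claim follows.

\emph{The case $k\rho_x\to\infty$.} By Lemma~\ref{conserved}, $P(L)$
converges to the limit, as $y\to\infty$, of $P(y)$ in the limiting queue.
By Lemma~\ref{perturbation}, $\int_{y_0}^LyY\,dy-\Omega$ tends to zero in
the pole and branch types. In the mixed type it converges to a function
of $\hat x,\hat v,p$, since the integral of $y|Y-F_1|$ beyond time $R$ is
$O(1/R)$. Lemma~\ref{end} now gives both estimates, with a constant
$\mathsf c$ determined by the limiting queue.

For $p(j)=j$ in the mixed type, $Y/\Delta_*^2\to0$, so the limiting queue
has a positive jump measure with positive density. Apply
Lemma~\ref{conserved} to the part of $m_{y_0}$ on $1\le\zeta\le2$, with
$y_0$ large. Its contribution to $\lim P$ is positive, and that of the
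remainder is nonnegative. Hence $\mathsf c>0$.

In the other two types the limiting queue can be solved.
Lemmas~\ref{conserved} and~\ref{end} apply to it as $L\to\infty$, with the
same proofs: the sum $X$ is compound exponential or inverse Gaussian. So
$\mathsf c$ can be read from its passage density.

In the pole type the limiting measure is Lebesgue measure. Then
$\Phi=\frac43L^{3/2}$, $\Theta(L)=2^{1/3}\sqrt L$ and $b=2^{2/3}\sqrt L$.
The components of a maximal tree-child network are paths ending in a
leaf, so the $m$th term of $\mathcal G(1/(1-u))$ is
$c_m=\TC_{m+1,m}/(m+1)!$. Proposition~\ref{queue} and homogeneity show
that the passage density is $\sum_mc_mL^{3m}/(3m)!$. By
\cite[Theorem~3.1]{PV26},
\[
 c_m\sim2\cdot3^{1/3}\sqrt{2\pi}\Ai'(a_1)(12/e)^mm^{m-1/6}e^{a_1(3m)^{1/3}}.
\]
Laplace's method at $m=\frac23L^{3/2}$ evaluates the sum as
$(2^{5/6}+o(1))\sqrt\pi\Ai'(a_1)L^{-1/4}e^{\Phi+a_1\Theta(L)}$. This
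gives the stated constant.

In the branch type the limit is the stable subordinator with L\'evy
density $(2\pi\ell^3)^{-1/2}$, run at time $y^2/2$. Then $\Phi=-L^3/6$ and
$b=2^{1/3}$. This subordinator is the passage-time process of a Brownian
motion $\mathsf B$. The initial measure is the limit, as $a\downarrow0$, of
$a^{-1}$ times the law of the passage time to $-a$. So the passage density
of the queue is the limit of $a^{-1}$ times the density of the first zero
of $a+\mathsf B_y+y^2/2$. Girsanov's formula, used as in
\cite{Gr89} and \cite[Section~2.2]{PV26}, evaluates it as
\begin{equation}\label{stable}
 \frac{e^{-L^3/6}}{\sqrt{2\pi L^3}}\,\mathbb Ee^{-L^{3/2}\mathcal A}
 =e^{-L^3/6}\sum_je^{a_j2^{-1/3}L}.
\end{equation}
The equality is the excursion-area transform \cite[Eq.~(80)]{Ja07}.
Hence $\mathsf c=b^{1/2}=2^{1/6}$.

\emph{The case of bounded $k\rho_x$.} Now the rescaled $L$ is bounded
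above and below. Fix $y_1\in(L/2,L)$. The measure $m_{y_1}$ converges
weakly. By \eqref{fourier}, the tilted density of the sum of the jumps
after $y_1$ converges uniformly to its stable counterpart. The error in
\eqref{ballot} contributes $O(L-y_1)$: drop the survival condition after
$L/2$, and bound the density of the jumps after $L/2$ in the same way.
The same holds in the limiting queue. Letting $y_1\uparrow L$ shows that
$e^{-\Phi}h$ and $e^{-\Phi}\bar h$ converge to the value given by
\eqref{stable}. Since $\Omega\to0$ here, the proof is complete.
\end{proof}

\section{Local limits for the components}\label{sec:local}

\subsection{The number of leafy components}
Call a jump, or a vertex of a gluing, \emph{ordinary} if it comes from
the summand $\nu_0$. Call it \emph{plain} if it comes from the uniform
part of $\nu_0$ in Lemma~\ref{positive}. We write $h(L;s)$ to display the
dependence on $s$, keeping the averaging interval fixed.

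\begin{lemma}\label{smoothing}
For $|\theta|\le\pi$ we have
$|h(L_*;se^{\ii\theta})|\le Ke^{-ck\theta^2}h_*(L_*)$. If $\lim x<1/2$,
the gluings in which fewer than $ck$ ordinary vertices have a child
contribute $O(e^{-ck}h_*(L_*))$ to $\bar h(L_*)$.
\end{lemma}
\begin{proof}
Put $\ell_*=1+v$, and divide $[L_*/4,L_*/2]$ into $\lceil Kk\rceil$ equal
intervals. By \eqref{sizes}, the tilted intensities of all jumps and of
plain jumps in each interval are of order one. Call an interval
\emph{flexible} if three conditions hold: the workload at its left end
exceeds its length; it contains one or two jumps, all plain; and their
sum lies in $[\ell_*,3\ell_*]$. Call it \emph{good} if, in addition, there
are two jumps and the first is at least $\ell_*$.

Under \eqref{tilt}, whatever the past, the next interval is good or ends
the path with probability at least $c$. So the paths which reach $L_*$
with fewer than $ck$ good intervals have $\bar\nu$-weight
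$O(\Delta_*^2e^{\Phi(L_*)-ck})$ in the averaging interval. By
\eqref{epsbounds}, their contribution is exponentially small relative to
$h_*$.

For the other paths, fix the flexible intervals, the sum of the jumps in
each, and everything outside them. The choices within these intervals
are then independent and unconstrained. One jump and two jumps have
comparable positive weights, and they carry the factors $s$ and $s^2$.
Each flexible interval therefore multiplies the modulus by at most
$1-c\theta^2$.

If $\lim x<1/2$, then $L_*/k\asymp\ell_*$, and the intervals can be taken
shorter than $\ell_*$. The second jump in a good interval then
interrupts the scan of the first, whose vertex therefore has a child.
\end{proof}

\begin{proposition}\label{Zk}
Along a regular sequence with integer $k$,
\[
 Z_k(x,v)=(\mathsf c+o(1))\,(es)^{-k}\Delta_*^{5/2}\mathcal M .
\]
The majorant $\bar Z_k=[s^k]\mathcal G(\bar z)$ is
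$O((es)^{-k}\Delta_*^{5/2}\mathcal M)$.
\end{proposition}
\begin{proof}
By Propositions~\ref{functional} and~\ref{queue},
$Z_k=(1+o(1))\int_0^\infty[s^k]h(L;s)\,dL$. Dropping the survival
condition bounds the weight of the paths ending in $[L_1,L_2]$ by
\begin{equation}\label{crude}
 \bar z(u)\exp\bigl(L_2^2\bar z(u)/2-uL_1\bigr).
\end{equation}
For $L\le L_*/K$, apply this with $u=0$ and with $e^3s$ in place of $s$.
For $tL_*\le L\le(t+1)L_*$, $t\ge K$, apply it with $u=\xi/2$ and $s/t^2$.
If $K$ is large, these ranges contribute $O(s^{-k}F(\xi)e^{-2k})$. This
is negligible, since $\Delta_*^{5/2}\mathcal M\ge F(\xi)e^{-O(k^{1/3})}$.

The function $s\Phi(L)$ depends on $s$ and $L$ only through $q=sL$. Its
first two derivatives in $q$ are $qf(u_L)-u_L$ and $f(u_L)$. Replacing
$s$ by $se^\theta$, with $\theta=O(k^{-1/2})$, therefore turns $\Phi(L_*)$ into
\[
 -k+k\theta+\tfrac12V\theta^2+O(k|\theta|^3),\qquad
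 V=\xi L_*-k=\int_0^{L_*}y\Bigl(F-\frac{F'^2}{F''}\Bigr)dy .
\]
The uniform part of $\nu_0$ shows that $V\asymp k$. The other factors of
$h_*$ change by $1+o(1)$. By the bound on $\bar h$ and Vitali's theorem,
the resulting formula for $h(L_*;se^\theta)$ extends to complex
$\theta=O(k^{-1/2})$. Lemma~\ref{smoothing} and Fourier inversion give,
uniformly in $j$,
\[
 s^j[s^j]h(L_*;s)=\frac{h_*(L_*)}{\sqrt{2\pi V}}
 \bigl(\mathsf c\,e^{-(j-k)^2/(2V)}+o(1)\bigr).
\]
This step does not need $k$ to be an integer. For $L=tL_*$ with
$1/K\le t\le K$, use it with $s/t$ in place of $s$. This replaces $k$ and
$V$ by $tk$ and $tV$, and produces the factor $s^{-k}t^ke^{-tk}$. That
factor confines the integral to $t=1+O(k^{-1/2})$, where the remaining
factors of $h_*$ are asymptotically constant. The Gaussian integral is
\[
 \frac{L_*}{\sqrt{2\pi V}}\int e^{-(k+k^2/V)(t-1)^2/2}\,dt
 =\sqrt{\frac{L_*}{k\xi}} .
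\]
Since $L_*/b(L_*)=(2F''(\xi))^{-1/3}$, the formula follows. The same upper
bounds apply to $\bar\nu$.
\end{proof}

The constant $\mathsf c$ is positive for $p(j)=j$, and finite for
$p(j)=j^2$. By Cauchy--Schwarz, the unweighted count is then at least a
constant times the count with weight $j$. So $\mathsf c$ is bounded away
from zero for the weights of Lemma~\ref{laguerre} with small $\delta$.
From now on $p$ is one of these weights, or $p(j)=j$.

\subsection{Additional leaves and bare components}
Let $\mathbb P_k$ be the law given by the terms of $Z_k(x,v)$. Put
$X_1=n-k$ and $X_2=r+1-k$. Let $q_j$ be the Gaussian density with mean
$\mu_j$ and variance $\sigma_j^2$ if $\tau_j\to\infty$, and the Poisson
mass function with mean $\mu_j$ otherwise.

\begin{proposition}\label{llt}
Along a regular sequence, $\sigma_j\asymp\tau_j$ whenever
$\tau_j\to\infty$, and
\[
 \mathbb P_k(X_1=j_1,X_2=j_2)=q_1(j_1)q_2(j_2)
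 +o\Bigl(\frac1{(1+\tau_1)(1+\tau_2)}\Bigr).
\]
This is uniform in $j_1,j_2$, with the restriction $j_2=O(\sqrt k)$ when
$x\to1/2$.
\end{proposition}
\begin{proof}
By Proposition~\ref{Zk} and Lemma~\ref{parameters}, the moment generating
function is $e^{\chi_1+\chi_2+o(1)}$ on the scale in \eqref{mgf}. The
characteristic functions therefore converge on that scale. It remains to
bound them by an integrable function in the Gaussian coordinates. Such a
bound also rules out $\sigma_j=o(\tau_j)$.

Suppose first that $\lim x<1/2$. A gluing in $\bar Z_k$ has at most $k$
vertices and at most $2k$ arcs. Integrate the second part of
Lemma~\ref{smoothing} over $L$, as in the last proof. Outside an
exponentially small part of $\bar Z_k$, at least $ck$ ordinary vertices
have outdegree $1\le d\le K$. Such a vertex has the factor $[u^d]f$. This
is a nonnegative series of size $O(x(1+v)^d)$, which contains $xv^a$ and
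$x^2v^a$ for all $0\le a\le d$. Rotating $x$ and $v$ by angles
$\theta_1,\theta_2\in[-\pi,\pi]$ multiplies its modulus by at most
$1-cx\theta_1^2-cv\theta_2^2/(1+v)^2$. By coefficientwise domination,
\[
 |Z_k(xe^{\ii\theta_1},ve^{\ii\theta_2})|
 \le Ke^{-c(\tau_1^2\theta_1^2+\tau_2^2\theta_2^2)}Z_k(x,v).
\]

Now let $x\to1/2$. Then $X_2$ is tight, and we restrict to
$X_2\le K\sqrt k$. From each of the $2r$ arcs entering a reticulation,
walk upwards as long as the vertex met is a tree vertex whose other child
roots a subtree without reticulations. Call the sequence of these
subtrees the fringe of the arc. The fringes are disjoint. A nonempty one
has series $U(x)=(1-2x)^{-1/2}-1$, which tends to infinity. Replacing a
nonempty fringe by another preserves $k$, $r$ and $p(N)$.

Filling all empty fringes gives a network with $r+1$ leafy components.
There are at most $4^r$ choices for the set filled. After the fringes are
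replaced by placeholders, automorphism groups have order at most $2^r$,
and $p(N)\le K^r$. So, for a given $r$, the networks with at most $r$
nonempty fringes have weight at most $(K/U)^rv^{r+1-k}Z_{r+1}$. By
Proposition~\ref{Zk} this is $O(e^{-k}Z_k)$. For all other networks,
rotating $x$ by $\theta_1$ multiplies the modulus by at most
\[
 |U(xe^{\ii\theta_1})/U(x)|^r\le\exp\bigl(-ck\min\{1,\theta_1^2/\rho_x^2\}\bigr).
\]
Since $1/\rho_x=O(k)$, Fourier inversion completes the proof.
\end{proof}

\section{Summation and the three ranges}\label{sec:proofs}

\subsection{The saddle point}
Equations \eqref{saddle} say that $s=v$, $n=k+\mu_1$ and $r+1=k+\mu_2$.
As $I/v$ decreases strictly from $\infty$ to $0$ in $v$, we may use $(x,k)$
as coordinates. The function $k+\mu_2-r-1$ is nonpositive at
$k=(r+1)/3$ and nonnegative at $k=r+1$. For $k$ in between,
\eqref{sizes}, \eqref{exp1} and \eqref{exp3} show that
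$(k+\mu_2)/(k+\mu_1)$ tends to $0$ as $x\to1/2$, and to $3$ as $x\to0$.
The Poincar\'e--Miranda theorem gives a solution.

Every solution has $k\asymp r$. If $v\ge ck$, then \eqref{exp3} shows that
$3n-r-1=3\mu_1+2k-\mu_2$ is bounded. If $x\to1/2$, then \eqref{exp1} gives
$k\rho_x\sim r^2/n$. So the sequences in Theorem~\ref{main} are regular,
after passing to a subsequence, unless $r=o(\sqrt n)$.

We have $n-r-1=\mu_1-\mu_2$. If $\lim x>0$, this is at least $cn$ and
$\eta\to\infty$. If $\lim v>0$, it is bounded above and $\eta\to0$. If
$x,v\to0$, then \eqref{exp2} gives
\[
 k\sim n,\qquad xv\sim\frac1{15\sqrt3\,n},\qquad
 n-r-1=\tfrac52kx-\tfrac{25\sqrt3}8kv+O\bigl(n(x^2+v^{5/3})\bigr).
\]
With $\eta\sim2x(2/v)^{2/3}$, this proves the last assertion of
Theorem~\ref{main}.

\subsection{Summation over the leafy components}
\begin{proof}[Proof of Theorem~\ref{main}]
The case $r=o(\sqrt n)$ is treated in the next proof, so assume that the
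sequence is regular. Let $a\in\{1,2\}$ index the smaller $\tau_j$. By the
three cases in Lemma~\ref{parameters}, the corresponding parameter, $x$
or $v$, tends to zero, and $\mu_a=O(\tau_a^2)=O(\sqrt k)$.

In \eqref{sumk} write the index as $k'=k-m$. Its term is
\begin{equation}\label{term}
 \frac{n!}{x^nv^{r+1}}\,v^{k'}Z_{k'}(x,v)\,
 \mathbb P_{k'}(X_1=\mu_1+m,\ X_2=\mu_2+m),
\end{equation}
and it vanishes unless $m\ge-\mu_a$. A term of \eqref{sumk} may be
estimated with any parameters, so we can tilt $X_a$ by $e^{\theta X_a}$.

For $k'\le k/2$, inequality \eqref{crude} bounds the tilted value of
$v^{k'}Z_{k'}$ by $F(\xi)e^{Kk}$. Here $K$ does not depend on a fixed
$\theta$; if $a=1$, we replace $s$ by $se^{-\theta}$. The tilt gains
$e^{-\theta k/2}$, so these terms are negligible for large $\theta$. For
$K_1\sqrt k\le m\le k/2$, take $\theta=2$. By Proposition~\ref{Zk}, the term
is at most $e^{-m+O(\sqrt k)}$ times the asserted total. These terms are
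negligible for large $K_1$.

For $m=O(\sqrt k)$, Proposition~\ref{Zk} and Lemma~\ref{parameters} give
\[
 v^{k'}Z_{k'}(x,v)\sim\mathsf c\,e^{-k+m^2/(2k)}\Delta_*^{5/2}\mathcal M .
\]
Proposition~\ref{llt}, applied with $\theta=\pm1/(1+\tau_a)$, bounds the
probability in \eqref{term} by
$Ke^{-|m|/(1+\tau_a)}/((1+\tau_1)(1+\tau_2))$. So only $m=O(1+\tau_a)$
matters, and there $m^2/k\to0$. Under $\mathbb P_{k'}$, the prescribed
value of $X_j$ exceeds its centre $\mu_jk'/k$ by $m(1+\mu_j/k)$.

If both $\tau_j$ tend to infinity, then $\mu_j=o(k)$. The sum of the
probabilities is a Riemann sum for a product of two Gaussian densities.
If $\tau_a$ is bounded, the Poisson masses sum to one, and the Gaussian
density is evaluated within $o(1)$ standard deviations of its centre. In
both cases the sum is asymptotic to
$(2\pi(\sigma_1^2+\sigma_2^2))^{-1/2}$. Hence
\begin{equation}\label{weighted}
 \RV^p_{n,r}\sim\frac{n!\,e^{-k}}{x^nv^{r+1}}\,
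 \frac{\mathsf c\,\Delta_*^{5/2}\mathcal M}{\sqrt{2\pi(\sigma_1^2+\sigma_2^2)}} .
\end{equation}

Take $p$ from Lemma~\ref{laguerre}. Then $|\RV_{n,r}-\RV^p_{n,r}|$ is at
most $\delta$ times the count with weight $j$, to which \eqref{weighted}
also applies. The value of $\Omega$ differs by $O(\delta)$ from that in the
theorem. Letting $\delta\to0$ proves \eqref{weighted} for $\RV_{n,r}$, with
a positive constant $\mathsf c$. In the mixed type this constant depends
only on $\lim\eta$, because $\hat v=1$ and $\eta\to2^{5/3}\hat x$.

In the pole type $\Delta_*^{5/2}=\gamma^{5/6}$. In the other types
$\gamma\sim\eta v^2/12$, so $\Delta_*^{5/2}\sim(12\gamma/\eta)^{5/6}$.
Define $\mathcal H(\eta)=\mathsf c\,(12/\eta)^{5/6}$ for $0<\eta<\infty$,
and define $\mathcal H(0)$ by \eqref{Hends}. Every positive $\eta$ is the
limit along some sequence $(n,r)$, and \eqref{weighted} holds along all
regular sequences. A diagonal argument therefore shows that $\mathcal H$
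is continuous on $[0,\infty)$, and that
$\mathcal H(\eta)\sim2^{1/6}(12/\eta)^{5/6}=2(6/\eta)^{5/6}$ at infinity.
\end{proof}

\subsection{Explicit forms}
\begin{proof}[Proof of Corollary~\ref{regimes}]
(a) Bounded $r$ is covered by \eqref{sparse}, so let $r\to\infty$. Then
$x\to1/2$, and \eqref{exp1} gives
\[
 k=r+1+o(1),\qquad\rho_x=\frac kn\bigl(1+O(k/n)\bigr),\qquad
 v\sim\frac k{2n^2},\qquad\sigma_1^2\sim\frac k{2\rho_x^2}.
\]
Also $F'\sim v(2\Delta)^{-1/2}$ on $[\xi,\rho)$. Thus $\xi\sim\rho_x$,
$F''(\xi)\sim v/\rho_x^3$, $\Theta^{3/2}\sim t$ and $\Omega\to0$. The
second-order terms of $x^{-n}I^{-k}$ contribute $e^{2t^2-4t^2/3}$. So the
right side of \eqref{mainformula} is asymptotic to
\[
 n!\,2^n\Bigl(\frac{2en^2}{r+1}\Bigr)^{r+1}e^{2t^2/3}\,
 v^2\sqrt{\frac2{\pi k}}\sum_je^{a_j\Theta}.
\]
By \eqref{stable}, the sum is asymptotic to
$\mathbb Ee^{-\sqrt2t\mathcal A}/(2\sqrt\pi\,t)$. Stirling's formula gives
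the first expression in (a). When $t\to0$ it reduces to
$\mathcal S_{n,r}$, so \eqref{sparse} supplies the remaining case of
Theorem~\ref{main}. The comparison with tree-child networks follows from
\cite[Theorem~2.3]{PV26}, which gives
$\TC_{n,r}\sim\mathcal S_{n,r}e^{-t^2/3}\mathbb Ee^{-\sqrt2t\mathcal A}$.

(b) These are the first two cases of Lemma~\ref{parameters}, in which the
saddle equations are analytic. They are nondegenerate, and their leading
terms have a unique solution, because the relevant $\sigma_j^2/k$ is
positive. Hence $(x,nv)$ for $\alpha<1$, and $(nx,v)$ for $\alpha>1$, have
expansions in $1/n$. Substitute them into \eqref{mainformula}.

(c) By \eqref{exp2}, both $\mu_j$ equal $\sqrt{25n/48}+O(n^{1/6})$, and
\[
 \log\bigl(e^{-k}(xv)^{-n}\bigr)=n\log(15\sqrt3\,n/e)+\mu_1+\mu_2+O(n^{1/6}).
\]
The limiting kernel $w^{-1/2}$ gives $\Theta\sim(81n/50)^{1/3}$.
\end{proof}

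\begin{proof}[Proof of Corollary~\ref{total}]
The total is $n!\sum_k[x^n]Z_k(x,1)$. Take $s=v=1$, and choose $x$ with
$n=k+\mu_1$. Repeat the proof of Theorem~\ref{main} without prescribing
$X_2$. The Poisson masses of $X_1$ sum to one, so the total is asymptotic
to $n!\,e^{-k}x^{-n}\gamma^{5/6}\mathcal H(0)\mathcal M$. Now
$f=xC+\frac12x^2Ew^{-3/2}+\cdots$. By \eqref{variation},
\[
 I=\frac{I_*}x-I_1+O(x),\qquad
 I_1=\frac12\int_\xi^\rho Ew^{-3/2}\frac{C''}{C'^3}\,du .
\]
Therefore $x\sim I_*/n$, $e^{-k}x^{-n}\sim(n/(eI_*))^ne^{I_1}$,
$\Theta=\beta_*n^{1/3}+o(1)$ and $I_1+\Omega\to\Omega_*$. Stirling's
formula finishes the proof.
\end{proof}

\section{Further questions}
The function $\mathcal H$ joins the amplitude of a queue with exponential
jumps to that of a stable queue. We do not know whether it has a closed
form, or whether it is monotone. A second problem is the size of the
relative error in \eqref{mainformula}. Lemma~\ref{conserved} suggests the
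order $n^{-1/3}$ when $r/n$ stays away from $0$, $1$ and $3$, but the
compactness arguments used at the two ends of the path give no rate.

\end{document}
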